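\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\title{Probing Majorana neutrinos in rare $\pi^+\to e^+e^\mp\mu^\pm\nu$ decays without assuming the decay interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A sterile neutrino $N$ with $m_\mu<m_N<m_\pi$ can be produced in $\pi^+\to e^+N$, but its leptonic decays contain an unobserved neutrino. Existing tests can therefore reject a Dirac $N$ only if its decay interaction is assumed. We show that measuring the spin of one charged lepton removes this restriction, provided the light neutrinos are left-handed. We derive a selection rule for $N\to\mu^+e^-\nu$ that holds for every Lepton Number conserving amplitude. From it we build an event average that vanishes for all such four-fermion interactions and neutral mediators of spin 0 or 1. For a Majorana $N$ coupled through mixing, the same average is $|B_{\mu N}|^2/(|B_{eN}|^2+|B_{\mu N}|^2)$. It is largest where the muon spectrum test fails, and there about $10^3$ ideally measured events give a $3\sigma$ signal. A variant needs no knowledge of the polarization of $N$, and the positron helicity covers the case $B_{\mu N}=0$.
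}

\begin{document}
\maketitle

\section{Introduction}

Neutrinos have mass, but we do not know whether they are their own antiparticles. The question is tied to Lepton Number: Dirac neutrinos can carry it as a conserved charge, while Majorana neutrinos change it by two units. The same question would arise for any heavy sterile neutrino $N$ as soon as it was discovered.

Lepton Number violation is sought in neutrinoless double beta decay \cite{Furry}, in same-sign dilepton production at colliders \cite{KS}, and in rare meson decays \cite{Atre}. These searches use final states in which all leptons are charged, so that a signal needs no assumption about the interaction behind it.

For an on-shell $N$ lighter than the pion there is no such final state, and the Lepton Number of an escaping neutrino must be inferred. Cveti\v{c}, Dib and Kim \cite{CDK} proposed to do this with the muon spectrum in $\pi^+\to e^+e^+\mu^-\nu$ (see also \cite{CDKZ}). Their method assumes that $N$ interacts only through its mixings $B_{\ell N}$ with the standard flavors. Its sensitivity is set by
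\begin{equation}
\alpha_M=\frac{|B_{eN}|^2}{|B_{eN}|^2+|B_{\mu N}|^2}
\end{equation}
and disappears as $\alpha_M\to0$. Under the same assumption on the interaction, later work used spectra in $W$ decays \cite{DK}, comparisons of trilepton rates \cite{DKW}, and a forward-backward asymmetry \cite{ADSV}.

Another line of work allows general interactions. For two-body decays into a neutrino and a self-conjugate boson, a Majorana $N$ gives an isotropic distribution at leading order, while a Dirac $N$ need not \cite{BGK}. De Gouv\^ea, Fox, Kayser and Kelly \cite{GFKK1,GFKK2} treated the three-body decays of a polarized $N$ with arbitrary four-fermion couplings, summing over final spins. Theirs is the most general analysis we know. They found that data from a Dirac $N$ can exclude the Majorana hypothesis, but that the reverse exclusion requires independent information on the decay interaction. A related obstruction in muon decay was found by Langacker and London \cite{LL}.

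Here we obtain the reverse exclusion, which is the one needed to claim Lepton Number violation. The only information we use on the decay is that the escaping particle is a standard neutrino or antineutrino. Its mass is thus negligible, and its helicity is $-1/2$ for Lepton Number $+1$ and $+1/2$ for Lepton Number $-1$. We show that this information is not enough if only momenta are measured. It becomes enough when the spin of the $\mu^+$ in $\pi^+\to e^+e^-\mu^+\nu$ is analyzed through its decay. For every $\alpha_M<1$, the Majorana prediction then differs from that of every Lepton Number conserving theory. At $\alpha_M=1$ the muon spin cannot decide, but the helicity of the secondary positron in $\pi^+\to e^+e^+\mu^-\nu$ can.

Inferring a neutrino helicity from angular momentum conservation in collinear kinematics is the idea of Goldhaber, Grodzins and Sunyar \cite{GGS}. In $b\to c\tau\bar\nu$ decays, Penalva, Hern\'andez and Nieves \cite{PHN} observed that charged-lepton polarization is needed to separate the two neutrino chiralities. We also use the standard techniques of helicity amplitudes \cite{JW}, light-like spin axes \cite{KlS} and angular moments \cite{DDF}. To our knowledge, the selection rule and the sum rules below have not been given before as tests of Lepton Number.

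Section 2 presents these rules and their violation by a Majorana neutrino. Section 3 gives the number of events required, and section 4 contains our conclusions. The longer derivations are in the Appendix.

\section{Calculation of the spin correlations in $\pi^+\to e^+e^-\mu^+\nu$ and $\pi^+\to e^+e^+\mu^-\nu$}

Both processes consist of $\pi^+\to e^+N$ followed, at a displaced vertex, by
\begin{equation}
N(p_N)\to\ell^+(p)\,\ell'^-(p')\,\nu(q),\qquad (\ell,\ell')=(\mu,e)\ \hbox{or}\ (e,\mu).
\label{decay}
\end{equation}
The symbol $\nu$ stands for a neutrino or an antineutrino. We keep the masses $m$ and $m'$ of $\ell$ and $\ell'$ nonzero unless stated otherwise, and we neglect radiative corrections.

As the pion is spinless, $N$ can be polarized only along its direction of flight in the pion frame. We call this polarization ${\cal P}$. Production through mixing gives ${\cal P}=1$ for $m_e=0$, because $N$ and the positron have equal helicities.

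By a \emph{Dirac theory} we mean any Lorentz-invariant theory that conserves Lepton Number, with a decay amplitude that is continuous up to the boundary of phase space. The particle $\nu$ then has Lepton Number $+1$ and helicity $-1/2$. By the \emph{Majorana model} we mean that of ref.~\cite{CDK}, in which a Majorana $N$ couples through mixing.

In the Majorana model, the decay (\ref{decay}) is the incoherent sum of a Lepton Number conserving (LNC) mode with a final $\nu_\ell$ and a violating (LNV) mode with a final $\bar\nu_{\ell'}$. Both have the $V-A$ matrix element of muon decay. With spin four-vectors $S_N$, $S$ and $S'$,
\begin{eqnarray}
|{\cal M}|^2_{\rm LNC}&=&16G_F^2|B_{\ell'N}|^2\,[(p_N-m_NS_N)\cdot(p+mS)]\,[(p'-m'S')\cdot q],
\label{LNC}\\
|{\cal M}|^2_{\rm LNV}&=&16G_F^2|B_{\ell N}|^2\,[(p_N+m_NS_N)\cdot(p'-m'S')]\,[(p+mS)\cdot q].
\label{LNV}
\end{eqnarray}

We first determine what has to be measured. Consider a Dirac $N$ with the same mass and mixings, and add the Lepton Number conserving interaction
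\begin{equation}
{\cal L}=-4\sqrt2\,G_F\left[B_{\mu N}(\bar e_LN_R)(\bar\nu_{\tau L}\mu_R)+B_{eN}(\bar\mu_LN_R)(\bar\nu_{\tau L}e_R)\right]+{\rm h.c.}
\label{mimic}
\end{equation}
The new amplitudes produce a $\nu_\tau$, so they do not interfere with the LNC ones. Their squares equal eq.~(\ref{LNV}) with $S\to-S$ [see eq.~(\ref{traces})]. Once the spin of $\ell^+$ is summed, this Dirac theory has exactly the partial widths and distributions of the Majorana model, in both channels and for any ${\cal P}$. Consequently, no spectrum, charge ratio or momentum asymmetry in these channels can exclude all Dirac theories. The spin of $\ell^+$ is indispensable. In particular, for $B_{\mu N}=0$ only the second operator is present, and every muon spin observable is reproduced as well.

Our assumption on the neutrino helicity is equally indispensable. If a light right-handed state with Lepton Number $+1$ were available, replacing $\bar\nu_{\tau L}\ell_R$ by $\bar\nu_R\ell_L$ in eq.~(\ref{mimic}) would reproduce eq.~(\ref{LNV}) for all spins.

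Now let $s=(p+p')^2$ and go to the rest frame of the charged pair, where $N$ and $\nu$ move in a common direction $\hat z$. There $\ell$ and $\ell'$ have energies $\omega$ and $\omega'$ and momenta of magnitude $\kappa$, all fixed by $s$. Let $c=\cos\theta$, where $\theta$ is the angle between $\vec p\,'$ and $\hat z$, and define
\begin{equation}
u=\frac{p\cdot q}{p_N\cdot q}=\frac{\omega+\kappa c}{\sqrt s},\qquad p_T^2=\kappa^2(1-c^2).
\end{equation}
We quantize the spins of $N$ and $\ell^+$ \emph{along the neutrino direction}, each in its own rest frame, and call the projections $\sigma/2$ and $\lambda/2$, with $\sigma,\lambda=\pm$. Let $R_{\sigma\lambda}(s,c)$ be the squared amplitude, summed over the spin of $\ell'$ and over neutrino species. The corresponding rates are
\begin{equation}
\frac{d\Gamma_{\sigma\lambda}}{ds\,dc}=\frac{(m_N^2-s)\,\kappa}{512\pi^3m_N^3\sqrt s}\,R_{\sigma\lambda},\qquad \Gamma=\sum_{\sigma\lambda}\Gamma_{\sigma\lambda}.
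\label{rate}
\end{equation}
Let $x$ be the cosine of the angle between the neutrino and the polarization axis in the $N$ rest frame. Interference between the two values of $\sigma$ cancels on averaging over the azimuth of that axis around the neutrino. Each term in eq.~(\ref{rate}) then has the $x$ distribution $(1+\sigma{\cal P}x)/2$.

At $c=\pm1$ all momenta lie on the $z$ axis, and orbital motion does not contribute to $J_z$. In a Dirac theory with $\lambda=-$, the neutrino and $\ell^+$ together carry $J_z=-1$. The remaining lepton can raise the total to at most $-1/2$, so $\sigma=+$ is forbidden:
\begin{equation}
R_{+-}(s,c=\pm1)=0\qquad\hbox{in every Dirac theory.}
\label{rule}
\end{equation}

The Majorana model violates this selection rule. With $K=64G_F^2\,p_N\cdot q$, eqs.~(\ref{LNC}) and (\ref{LNV}) give [see eq.~(\ref{products})]
\begin{eqnarray}
R_{+-}&=&K\left[|B_{\ell N}|^2m_N^2\,u(1-u)+|B_{\ell'N}|^2p_T^2\,\frac{1-u}{u}\right],\nonumber\\
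R_{--}&=&K\left[|B_{\ell N}|^2\sqrt s\,(\omega'+\kappa c)\,u+|B_{\ell'N}|^2m_N^2\,u(1-u)\right],\label{RM}\\
R_{++}&=&K|B_{\ell'N}|^2m^2\,\frac{1-u}{u},\qquad R_{-+}=0.\nonumber
\end{eqnarray}
The LNC part of $R_{+-}$ vanishes with $p_T$, as it must. The LNV part does not, since $0<u<1$.

A different polarization of $N$ cannot hide the violation. The $\lambda=-$ component has an $x$ distribution proportional to $1+{\cal A}x$, where
\begin{equation}
{\cal A}(s,c)={\cal P}\,\frac{R_{+-}-R_{--}}{R_{+-}+R_{--}}.
\end{equation}
A Dirac theory that populates this component at $c=\pm1$ has ${\cal A}=-{\cal P}$ at both ends, whatever its value of ${\cal P}$. The Majorana model with $B_{\ell N}\neq0$ populates both ends, with
\begin{equation}
\left.\frac{R_{--}}{R_{+-}}\right|_{c=\pm1}=\frac{|B_{\ell'N}|^2}{|B_{\ell N}|^2}+\frac{s}{m_N^2}\,\frac{\omega'\pm\kappa}{\omega'\mp\kappa}.
\end{equation}
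Its two values of ${\cal A}$ therefore differ. Hence \emph{if $B_{\ell N}\ne0$, no Dirac theory, with any production mechanism and any decay amplitude, reproduces the distribution of the momenta and the $\ell^+$ spin predicted by the Majorana model.} Production in $\pi^+\to e^+N$ requires $B_{eN}\neq0$, so the choice $\ell=e$ always applies. We concentrate on $\ell=\mu$, whose spin is much easier to measure.

Exactly collinear events have zero phase space, so we next convert eq.~(\ref{rule}) into a statement about all events. Suppose that the charged pair is produced with total angular momentum at most $J$, where $J\ge1$. In the Appendix we prove that in a Dirac theory
\begin{equation}
u\,R_{+-}(s,c)=(1-c^2)\times\left(\hbox{polynomial in $c$ of degree}\le2J-1\right),
\label{poly}
\end{equation}
with coefficients that depend on $s$.

The case $J=1$ contains all four-fermion operators without derivatives. Indeed, a Fierz transformation brings each of them to a sum of terms $(\bar\nu\Gamma N)(\bar\ell'\Gamma'\ell)$, and the second bilinear creates only pairs of angular momentum 0 or 1. It also contains the exchange of neutral bosons of spin 0 or 1, of any mass and with any derivative couplings, together with all interferences. Any finite set of higher-dimensional local operators has some finite $J$.

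Let $L_n$ be the Legendre polynomials. If $F$ is a polynomial of degree at most $n$, then $F'$ is orthogonal to $L_n$, and integration by parts gives
\begin{equation}
\int_{-1}^1dc\,L_n'(c)F(c)=F(1)-(-1)^nF(-1).
\label{parts}
\end{equation}
The weight $u\,L_n'(c)$ thus extracts the collinear values of $uR_{+-}$ from the whole angular range.

It remains to select $\sigma=+$ and $\lambda=-$. In the muon rest frame, let $\epsilon\,m_\mu/2$ be the energy of the positron from the $\mu^+$ decay, and $y$ the cosine of its angle to $\vec q$. Averaging over its azimuth removes the interference between the two values of $\lambda$. Each then has the normalized distribution \cite{BM}
\begin{equation}
\epsilon^2\left[3-2\epsilon+\lambda(2\epsilon-1)y\right]d\epsilon\,dy,\qquad 0\le\epsilon\le1,
\label{michel}
\end{equation}
where $m_e^2/m_\mu^2$ is neglected. Direct integration shows that the variables
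\begin{equation}
X=\frac12\left(1+\frac{3x}{{\cal P}}\right),\qquad Y=\frac12\left(1-\frac{45}{4}(2\epsilon-1)y\right)
\end{equation}
have the means $(1+\sigma)/2$ and $(1-\lambda)/2$. They are independent at fixed $\sigma$ and $\lambda$, so the weight $XY$ projects onto $R_{+-}$.

For odd $n\ge3$ we assign to each $\mu^+e^-$ event the number
\begin{equation}
T_n=2\,g(s)\,u\,L_n'(c)\,XY,\qquad g(s)=\frac{s^3}{m_\mu^4m_N^2}.
\end{equation}
The first of these is $T_3=3gu\,(5c^2-1)XY$. Whenever $uR_{+-}$ has degree at most $n$, eq.~(\ref{parts}) gives the event average
\begin{equation}
\langle T_n\rangle=\frac2\Gamma\int ds\,g(s)\sum_{c=\pm1}u\,\frac{d\Gamma_{+-}}{ds\,dc}.
\label{Tgen}
\end{equation}
This applies to Dirac theories by eq.~(\ref{poly}). It also applies to the Majorana model, where $uR_{+-}$ is a cubic by eq.~(\ref{RM}). We obtain our main result [see eq.~(\ref{ends})]:
\begin{equation}
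\langle T_n\rangle=\left\{\begin{array}{ll}
0&\hbox{in every Dirac theory with }2J+1\le n,\\[1mm]
1-\alpha_M\quad&\hbox{in the Majorana model.}
\end{array}\right.
\label{main}
\end{equation}
The first line is exact in the masses of the particles in (\ref{decay}). The second is the value for $m_e=0$, and it holds for every $m_N$. For $m_e\ne0$, eq.~(\ref{Tgen}) remains strictly positive if $B_{\mu N}\neq0$. The same construction works for $\ell=e$ if $Y$ is replaced by an unbiased estimator of the positron spin projector. The signal is then proportional to $\alpha_M$, and it survives for $m_e\to0$ through the term at $c=1$, where $u=1-m_\mu^2/s$.

The definition of $T_n$ uses ${\cal P}$, which new interactions at the production vertex could change. To eliminate it, define for odd $n\geq3$
\begin{equation}
w_\pm=\frac{L_n'\pm L_{n+1}'}{2},\qquad U_\pm=\langle g_\pm uw_\pm Y\rangle,\qquad V_\pm=\langle3x\,g_\pm uw_\pm Y\rangle,
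\end{equation}
with $g_+=1$ and $g_-=g$. By eq.~(\ref{parts}), $w_\pm$ extracts the value at $c=\pm1$. The combination $V_\pm+{\cal P}U_\pm$ involves only $R_{+-}$, so it vanishes in a Dirac theory with $2J+1\le n$. Using eq.~(\ref{UV}) for the Majorana model, with $m_e=0$ and ${\cal P}=1$, we find
\begin{equation}
V_-U_+-V_+U_-=\left\{\begin{array}{ll}
0&\hbox{in every such Dirac theory, for any }{\cal P},\\[1mm]
(1-\alpha_M)^2/2\quad&\hbox{in the Majorana model.}
\end{array}\right.
\label{det}
\end{equation}

\section{Numerical studies of the sum rule and event numbers}

We now estimate the sample needed to test eq.~(\ref{main}) with $n=3$. We take ${\cal P}=1$ and $m_e=0$, and assume full acceptance, exact reconstruction and no background.

Let $\overline T$ and $\hat\sigma$ be the sample mean and standard deviation of $T_3$ in $N_{\rm ev}$ events. Since $T_3$ is bounded, $Z=\sqrt{N_{\rm ev}}\,\overline T/\hat\sigma$ is asymptotically a unit Gaussian in each Dirac theory with $J=1$. One number thus tests the whole class, and no couplings have to be fitted.

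For the Majorana model, put $r=m_\mu^2/m_N^2$ and $z=s/m_N^2$, and introduce the density
\begin{equation}
\rho(z)=\frac{12(1-z)^2(z-r)^2}{z\,f(r)},\qquad f(r)=1-8r+8r^3-r^4-12r^2\ln r,
\end{equation}
which is normalized to one on $r\le z\le1$. We show in the Appendix that $\langle T_3^2\rangle\le v(r)$ for all $\alpha_M$, with equality at $\alpha_M=0$, where
\begin{eqnarray}
v(r)&=&\frac{39}{320}\int_r^1dz\,\rho(z)\left[\frac{462z^2+11z^3}{r}+\frac{99z^3+12z^4}{r^2}\right.\nonumber\\
&&\qquad\qquad\qquad\qquad\left.+\frac{36z^4+33z^5}{r^3}+\frac{33z^5+154z^6}{r^4}\right].
\label{v}
\end{eqnarray}
In the Gaussian approximation, the median significance therefore reaches $Z_0$ once
\begin{equation}
N_{\rm ev}\ge\frac{Z_0^2\,v(r)}{(1-\alpha_M)^2}.
\label{Nev}
\end{equation}
The integrand of eq.~(\ref{v}) is a polynomial in $z$. At threshold $v=819/8$, and Table \ref{tab} shows that the growth with $m_N$ is mild.

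\begin{table}[h]
\caption{Approximate number of $\mu^+e^-$ events that excludes all Dirac theories with $J=1$ and ${\cal P}=1$, from eqs.~(\ref{v}) and (\ref{Nev}) at $\alpha_M\to0$. For other mixings, divide by $(1-\alpha_M)^2$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_N$ [GeV]&$r$&$v(r)$&$3\sigma$&$5\sigma$\\
\hline
0.112&0.890&108&970&2700\\
0.119&0.788&115&1040&2900\\
0.126&0.703&126&1130&3100\\
0.133&0.631&139&1250&3500\\
\hline
\end{tabular}
\end{center}
\end{table}

In the Majorana model the $\mu^+e^-$ and $\mu^-e^+$ channels have equal widths, so using the former costs nothing in rate relative to ref.~\cite{CDK}. If the interaction is known, a comparison of the two rates can require far fewer events than Table \ref{tab}. Against the Dirac theory (\ref{mimic}), however, rates and momentum distributions in these channels have no discriminating power at any sample size.

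On the experimental side, the momentum and polarization axis of $N$ must be known, so that $q=p_N-p-p'$ and $x$ can be reconstructed. They follow from the primary positron in a tagged pion beam, or from $m_N$ and the vertex position at a stopped-pion source \cite{GFKK2}. Decays of $\pi^-$ must be excluded or subtracted, because they would produce a Dirac $\bar N$, which does emit a right-handed antineutrino.

At a stopped-pion source the muon is slow and easy to stop. It must come to rest in a material where it keeps a known fraction $D$ of its polarization. The term proportional to $y$ in $Y$ is then divided by $D$, and $N_{\rm ev}$ grows roughly as $1/D^2$. The measurement is meant to follow a discovery of $N$, and we make no claim that a planned facility will collect the samples of Table \ref{tab}.

\section{Summary and Conclusions}

We have asked whether Lepton Number violation can be established in $\pi^+\to e^+N$, $N\to\mu^\pm e^\mp\nu$ when the interactions of $N$ are unknown. With momenta alone it cannot, since the Dirac theory (\ref{mimic}) reproduces all the Majorana distributions in these channels. With the spin of the positive lepton from the $N$ decay it can. Every Dirac theory obeys the selection rule (\ref{rule}), and the Majorana model violates it for every mixing pattern that allows $N$ to be produced. The muon spin suffices if and only if $B_{\mu N}\neq0$.

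The sum rule (\ref{main}) expresses the test as an average over all events. It equals zero for Dirac theories up to any prescribed partial wave, and $1-\alpha_M$ for the Majorana model. It is thus most sensitive for $|B_{\mu N}|\gg|B_{eN}|$, where the muon spectrum of ref.~\cite{CDK} gives no discrimination. About $10^3$ events then yield $3\sigma$. The relation (\ref{det}) also removes the need to know the polarization of $N$.

What these tests detect is that the escaping particle is sometimes right-handed. This implies Lepton Number violation if that particle is a standard neutrino or antineutrino. We have shown that no measurement on the charged leptons of these decays can dispense with this assumption.

\appendix

\section{Appendix: general formulas for $N\to\ell^+\ell'^-\nu$ with polarized $N$ and $\ell^+$}

We begin with the interaction (\ref{mimic}). Its amplitude is a product of two scalar bilinears. With $P_{R,L}=(1\pm\gamma_5)/2$, the usual spin projectors give
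\begin{eqnarray}
|\bar u(p',S')P_Ru(p_N,S_N)|^2&=&\textstyle\frac12\,(p_N+m_NS_N)\cdot(p'-m'S'),\nonumber\\
|\bar u(q)P_{R,L}\,v(p,S)|^2&=&(p\mp mS)\cdot q.
\label{traces}
\end{eqnarray}
Multiplying by $32G_F^2|B_{\ell N}|^2$, we obtain eq.~(\ref{LNV}) with $S\to-S$ for a left-handed neutrino (upper sign), and eq.~(\ref{LNV}) itself for a right-handed one.

Next we derive eq.~(\ref{RM}). The spin vectors along the neutrino direction are
\begin{equation}
S_N=\sigma\left(\frac{m_N\,q}{p_N\cdot q}-\frac{p_N}{m_N}\right),\qquad S=\lambda\left(\frac{m\,q}{p\cdot q}-\frac pm\right).
\end{equation}
Thus $p+mS$ equals $m^2q/(p\cdot q)$ for $\lambda=+$, and $\hat p\equiv2p-m^2q/(p\cdot q)$ for $\lambda=-$. The same holds for $p_N+m_NS_N$, with $\hat p_N$ defined analogously, and the two cases are interchanged for $p_N-m_NS_N$. In the $N$ rest frame $p^0-p^3=m_Nu$ and $p'^0-p'^3=m_N(1-u)$, so
\begin{equation}
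2p_N\cdot p=m_N^2u+\frac{m^2+p_T^2}{u},\qquad 2p_N\cdot p'=m_N^2(1-u)+\frac{m'^2+p_T^2}{1-u}.
\end{equation}
Using $1-u=(\omega'-\kappa c)/\sqrt s$ and $m'^2+p_T^2=\omega'^2-\kappa^2c^2$, we get
\begin{equation}
\hat p_N\cdot\hat p=\frac{2p_T^2}{u},\qquad \hat p_N\cdot p'=\sqrt s\,(\omega'+\kappa c),\qquad \hat p\cdot q=u\,\hat p_N\cdot q=2u\,p_N\cdot q.
\label{products}
\end{equation}
Inserting these and $p'\cdot q=(1-u)\,p_N\cdot q$ in eqs.~(\ref{LNC}) and (\ref{LNV}), and summing over $S'$, gives eq.~(\ref{RM}).

We now prove eq.~(\ref{poly}), working in the pair rest frame. For $\sigma=+$ and neutrino helicity $-1/2$, the pair has $J_z=+1$. Let $a$ and $a'$, each $\pm1/2$, be the spin projections of $\ell$ and $\ell'$ along $\vec p\,'$. Up to an azimuthal phase, rotational invariance gives \cite{JW}
\begin{equation}
{\cal M}_{aa'}=\sum_{j=1}^JH^j_{aa'}(s)\,d^j_{1,a+a'}(\theta)
=\left(\cos\frac\theta2\right)^{1+a+a'}\left(\sin\frac\theta2\right)^{1-a-a'}Q_{aa'}(c).
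\label{JWexp}
\end{equation}
The $H^j_{aa'}$ are arbitrary. The polynomials $Q_{aa'}$ have degree at most $J-1$, because $d^j_{1,a+a'}$ is the displayed half-angle factor times a Jacobi polynomial of degree $j-1$.

The rest frame of $\ell$ is reached by a boost along its momentum, which leaves $a$ unchanged. In that frame the neutrino makes an angle $\tilde\theta$ with the axis that defines $a$, where $\cos\tilde\theta=(\omega c+\kappa)/(\omega+\kappa c)$. Up to constant phases, the overlaps of the state $\lambda=-$ with $a=+1/2$ and $a=-1/2$ are, respectively,
\begin{equation}
\sin\frac{\tilde\theta}2=\left(\frac{\omega-\kappa}{u\sqrt s}\right)^{1/2}\sin\frac\theta2,\qquad
\cos\frac{\tilde\theta}2=\left(\frac{\omega+\kappa}{u\sqrt s}\right)^{1/2}\cos\frac\theta2.
\end{equation}
When these multiply eq.~(\ref{JWexp}), both values of $a$ yield the same half-angle factor:
\begin{equation}
{\cal M}(\sigma=+,\lambda=-,a')=\frac1{\sqrt u}\left(\cos\frac\theta2\right)^{3/2+a'}\left(\sin\frac\theta2\right)^{3/2-a'}\tilde Q_{a'}(c),
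\end{equation}
where $\tilde Q_{a'}$ again has degree at most $J-1$. Squaring and summing over $a'$,
\begin{equation}
uR_{+-}=\frac{1-c^2}{8}\left[(1+c)|\tilde Q_{1/2}(c)|^2+(1-c)|\tilde Q_{-1/2}(c)|^2\right].
\end{equation}
This has the form (\ref{poly}), which is preserved by the sum over neutrino flavors. As a check, the LNC term of $R_{+-}$ in eq.~(\ref{RM}) has this form with $J=1$.

We turn to the averages in the Majorana model, for $\ell=\mu$ and $m_e=0$. Put $b=r/z$ and $\xi=(1-c)/2$. Then
\begin{equation}
\kappa=\omega'=\frac{\sqrt s}{2}(1-b),\qquad u=1-\xi+b\xi,\qquad g=\frac{z}{b^2}.
\end{equation}
The width is the standard one, $\Gamma=(|B_{eN}|^2+|B_{\mu N}|^2)G_F^2m_N^5f(r)/(192\pi^3)$. From eqs.~(\ref{rate}) and (\ref{RM}), the nonzero densities $W_{\sigma\lambda}=\Gamma^{-1}d\Gamma_{\sigma\lambda}/(dz\,dc)$ are
\begin{eqnarray}
W_{+-}&=&\frac{\rho}{2z}\left[(1-\alpha_M)\,u\xi+\alpha_M\,\frac{z(1-b)^2\xi^2(1-\xi)}{u}\right],\nonumber\\
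W_{--}&=&\frac{\rho}{2z}\left[(1-\alpha_M)\,zu(1-\xi)+\alpha_M\,u\xi\right],\label{W}\\
W_{++}&=&\frac{\rho}{2z}\,\alpha_M\,\frac{zb\xi}{u}.\nonumber
\end{eqnarray}
Since $u=b$ at $c=-1$ and $u=1$ at $c=1$, the collinear values are
\begin{equation}
\begin{array}{lll}
c=-1:\quad&guW_{+-}=(1-\alpha_M)\rho/2,\qquad&guW_{--}=\alpha_M\rho/2,\\[1mm]
c=+1:&uW_{+-}=0,&uW_{--}=(1-\alpha_M)\rho/2.
\end{array}
\label{ends}
\end{equation}
As $\rho$ is normalized, eq.~(\ref{Tgen}) gives $\langle T_n\rangle=1-\alpha_M$. Both $uW_{+-}$ and $uW_{--}$ are cubics in $c$, so eq.~(\ref{parts}) also gives
\begin{equation}
U_-=\frac12,\qquad V_-=\frac{{\cal P}}2(1-2\alpha_M),\qquad U_+=\frac{1-\alpha_M}2,\qquad V_+=-\frac{{\cal P}}2(1-\alpha_M).
\label{UV}
\end{equation}
The second line of eq.~(\ref{det}) follows.

Finally we derive the bound on the second moment. For ${\cal P}=1$, the $x$ distribution and eq.~(\ref{michel}) give
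\begin{equation}
\langle X^2\rangle_\sigma=1+\frac\sigma2,\qquad\langle Y^2\rangle_\lambda=\frac{241}{64}-\frac\lambda2.
\end{equation}
Write $\{h\}=\int_{-1}^1dc\,(5c^2-1)^2h$. From $\{1\}=16/3$, $\{c^2\}=80/21$ and $\{c^4\}=976/315$ we find
\begin{eqnarray}
I_1\equiv\{u^3\xi\}&=&(44+48b+132b^2+616b^3)/315,\nonumber\\
I_2\equiv\{u^3(1-\xi)\}&=&(616+132b+48b^2+44b^3)/315,\nonumber\\
I_3\equiv\{u\xi^2(1-\xi)\}&=&(16+44b)/315,\nonumber\\
I_4\equiv\{u\xi\}&=&(120+720b)/315.
\end{eqnarray}
With the densities (\ref{W}), these give
\begin{eqnarray}
\langle T_3^2\rangle&=&\frac{2457}{256}\int_r^1dz\,\rho\,g^2\left((1-\alpha_M)\left[\frac{3I_1}{z}+I_2\right]\right.\nonumber\\
&&\qquad\qquad\left.+\,\alpha_M\left[\frac{I_1}{z}+3(1-b)^2I_3+\frac{209}{91}\,bI_4\right]\right).
\end{eqnarray}
Because $z\le1$ and $209/91<7/3$, the first square bracket exceeds the second by at least
\begin{equation}
\frac{656-88b-1152b^2+1144b^3}{315}\ \ge\ \frac{560-1144\,b^2(1-b)}{315}\ >\ 0,
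\end{equation}
where we used $0\le b\le1$ and $b^2(1-b)\le4/27$. The second moment is therefore largest at $\alpha_M=0$. Substituting $b=r/z$ and $g=z^3/r^2$ there gives eq.~(\ref{v}).

\begin{thebibliography}{99}

\bibitem{Furry} W.~H.~Furry, Phys.\ Rev.\ {\bf 56}, 1184 (1939).

\bibitem{KS} W.-Y.~Keung and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 50}, 1427 (1983).

\bibitem{Atre} A.~Atre, T.~Han, S.~Pascoli and B.~Zhang, JHEP {\bf 0905}, 030 (2009) [arXiv:0901.3589].

\bibitem{CDK} G.~Cveti\v{c}, C.~Dib and C.~S.~Kim, {\it Probing Majorana neutrinos in rare $\pi^+\to e^+e^+\mu^-\nu$ decays}, arXiv:1203.0573.

\bibitem{CDKZ} G.~Cveti\v{c}, C.~Dib, C.~S.~Kim and J.~Zamora-Sa\'a, Symmetry {\bf 7}, 726 (2015) [arXiv:1503.01358].

\bibitem{DK} C.~O.~Dib and C.~S.~Kim, Phys.\ Rev.\ D {\bf 92}, 093009 (2015) [arXiv:1509.05981].

\bibitem{DKW} C.~O.~Dib, C.~S.~Kim and K.~Wang, Phys.\ Rev.\ D {\bf 95}, 115020 (2017) [arXiv:1703.01934].

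\bibitem{ADSV} C.~Arbel\'aez, C.~Dib, I.~Schmidt and J.~C.~Vasquez, {\it Probing the Dirac or Majorana nature of the heavy neutrinos in pure leptonic decays at the LHC}, arXiv:1712.08704.

\bibitem{BGK} A.~B.~Balantekin, A.~de Gouv\^ea and B.~Kayser, {\it Addressing the Majorana vs.\ Dirac question with neutrino decays}, arXiv:1808.10518.

\bibitem{GFKK1} A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly, {\it Three-body decays of heavy Dirac and Majorana fermions}, arXiv:2104.05719.

\bibitem{GFKK2} A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly, {\it Characterizing heavy neutral fermions via their decays}, arXiv:2109.10358.

\bibitem{LL} P.~Langacker and D.~London, Phys.\ Rev.\ D {\bf 39}, 266 (1989).

\bibitem{GGS} M.~Goldhaber, L.~Grodzins and A.~W.~Sunyar, Phys.\ Rev.\ {\bf 109}, 1015 (1958).

\bibitem{PHN} N.~Penalva, E.~Hern\'andez and J.~Nieves, arXiv:2107.13406.

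\bibitem{JW} M.~Jacob and G.~C.~Wick, Annals Phys.\ {\bf 7}, 404 (1959).

\bibitem{KlS} R.~Kleiss and W.~J.~Stirling, Nucl.\ Phys.\ B {\bf 262}, 235 (1985).

\bibitem{DDF} A.~S.~Dighe, I.~Dunietz and R.~Fleischer, Eur.\ Phys.\ J.\ C {\bf 6}, 647 (1999).

\bibitem{BM} C.~Bouchiat and L.~Michel, Phys.\ Rev.\ {\bf 106}, 170 (1957).

\end{thebibliography}
\end{document}
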